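# Scarce and Ample Reserves: A Short Proof and a Correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper gives a short proof of the main theorem of Lee (2024), in which a threshold for interest on reserves separates scarce-reserves from ample-reserves equilibria. I index all variables by reserves per bank and use only monotonicity and the intermediate value theorem. One implication of the theorem, that no scarce-reserves equilibrium exists above the threshold, is false as stated. I give a counterexample and prove that implication under a sharp additional condition, which Lee's calibrated economy satisfies.

## 1. Introduction

This paper revisits the question of when banks hold excess reserves in the monetary-search model of Lee (2024). Lee's answer is his Proposition 2. Its proof signs determinants of a five-equation Jacobian for the ample-reserves case. For the scarce-reserves case, it reduces twelve equations to two curves, one possibly multivalued, and argues that they cross.

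I replace both arguments with a scalar one. Reserves per bank determine lending, capital, consumption and entry, in the same way in both regimes. In the ample regime they are fixed by policy, so there is one candidate to test. In the scarce regime they also determine deposits and the deposit rate, so there is one equation to solve.

The proposition cannot be proved exactly as printed, because part of it is false. The findings are these.

1. Whenever Lee's equations define a single threshold, as his statement presupposes, his characterization of the ample-reserves equilibrium holds in full. So does his existence result for the scarce-reserves equilibrium.
2. The remaining implication, that scarce reserves are impossible above the threshold, can fail. It holds under one further inequality, which cannot be weakened without further restrictions on the decentralized market.
3. The threshold equations can have several solutions. The characterization of the ample regime can then fail for every choice of threshold.
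4. Neither failure occurs under Lee's calibration, for any credit limit or reserve requirement.

**Related Literature** The closest work is Lee (2024), to whom the model and the threshold formula are due. I know of no other proof of his proposition. He already solves the production side recursively in the ample regime, and I apply that recursion to both regimes. Ennis (2018) studies excess reserves in a different general equilibrium model.

The environment builds on Lagos and Wright (2005), with bargaining as in Kalai (1977) and a credit limit as in Gu, Mattesini and Wright (2016). Reducing a monetary steady state to a scalar condition is standard in this literature; see also Wright (2010). The proofs below use Lee's equilibrium conditions but no result from any of these papers.

Section 2 states Lee's claim and the obstacles to it. Section 3 contains the model and results, Section 4 the calibration check and counterexamples, and Section 5 closing remarks. The proofs are in the Appendix.

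## 2. Motivating Observations

Let $i$ be the policy rate and $i_r$ the interest on reserves. Lee defines two numbers $\bar\iota_r$ and $\bar\Delta$, recalled in Section 3.4, and makes two claims.

- **(L1)** A unique ample-reserves equilibrium exists exactly when $\bar\iota_r<i_r<i+\bar\Delta$.
- **(L2)** A scarce-reserves equilibrium exists exactly when $i_r\le\bar\iota_r$.

Two observations, verified in Section 4.2, limit what can be proved.

**Observation 1.** *Even with a unique threshold, both kinds of equilibrium can exist at the same $i_r>\bar\iota_r$.*

Thus the "only if" in (L2) is false. Lee infers it from (L1), but uniqueness within the ample regime does not exclude an equilibrium of the other kind.

**Observation 2.** *The rates $i_r$ that support an ample-reserves equilibrium need not form an interval.*

Lee's proof of (L1) asserts that deposits per bank fall with $i_r$. With a positive credit limit they can rise, because a higher wage raises payments while the limit stays fixed. The proof below does not need that assertion.

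## 3. Model

I work with the stationary conditions of Lee's model. Each period has a decentralized market (DM) and a centralized market (CM). Fix $i\ge0$, $i_r>-1$, a reserve requirement $\chi\in[0,1]$ and a credit limit $\bar b\ge0$. Write $a^+=\max\{a,0\}$.

### 3.1. The CM and DM Problems

Households discount at $\beta\in(0,1)$. Their period utility is $\log C-\zeta N+u(q)-c(q)$, where $C$ is CM consumption, $N$ is labor and $\zeta>0$. The logarithm is Lee's unit relative risk aversion, after rescaling utility. As usual, $u',c'>0$, $u''<0\le c''$, $u(0)=c(0)=0$, and $q^*>0$ solves $u'=c'$.

With bargaining power $\theta\in(0,1]$, a buyer pays $v(q)C$ for $q$, where $v=(1-\theta)u+\theta c$. Define

$$v^*=v(q^*),\qquad \lambda=\frac{u'}{v'}-1,\qquad \Lambda(z)=\lambda\big(v^{-1}(\min\{z,v^*\})\big).$$

Since $c'/u'$ is strictly increasing, $\Lambda$ is strictly decreasing on $[0,v^*]$. It is continuous, possibly with $\Lambda(0)=\infty$, and vanishes on $[v^*,\infty)$. Its integral is $u(q^*)-v^*<\infty$.

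A household is a buyer with probability $\nu>0$. Its seller accepts only cash, only deposits and credit, or all three, with probabilities $\sigma_1,\sigma_2,\sigma_3$. Let $m$ be real cash, $d$ real transaction deposits and $i_d$ the deposit rate. Put

$$x=\frac mC,\qquad y=\frac{(1+i_d)d+\bar b}{C}.$$

The Euler equations are

$$i=\nu\sigma_1\Lambda(x)+\nu\sigma_3\Lambda(x+y),\tag{1}$$

$$i-i_d=(1+i_d)\big[\nu\sigma_2\Lambda(y)+\nu\sigma_3\Lambda(x+y)\big].\tag{2}$$

Households hold no idle transaction balances:

$$x\le v^*,\qquad (1+i_d)d\le(v^*C-\bar b)^+.\tag{3}$$

Condition (3) only breaks ties, since its two parts follow from (1) when $i>0$ and from (2) when $i_d<i$. Lee's proof makes the same selection for deposits, which would otherwise be indeterminate at $i_d=i$.

### 3.2. The Bank's Problem

There is a measure $n$ of banks. Each holds reserves $r$ and loans $\ell$ (Lee's $\tilde r$ and $\tilde\ell$) at costs $\gamma(r)$ and $\eta(\ell)$. Both cost functions vanish at zero and have positive first and second derivatives on $(0,\infty)$.

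The lending rate is $i_\ell=i+\eta'(\ell)$. With $\lambda_\chi$ the multiplier on the reserve requirement, the other optimality conditions are

$$i_d=i-\chi\lambda_\chi,\qquad 0\le\lambda_\chi\le i+\gamma'(r)-i_r,\quad\text{with equality on the right if }r>0,\tag{4}$$

$$r\ge\chi d/n,\quad\text{with equality if }\lambda_\chi>0.\tag{5}$$

The inequality at the corner $r=0$ is also allowed in Lee's proof. Free entry at cost $\kappa>0$ requires

$$[\ell\eta'(\ell)-\eta(\ell)]+[r\gamma'(r)-\gamma(r)]=\kappa.\tag{6}$$

### 3.3. The Firm

Output per worker is $f(k)$, with $f'>0>f''$ and a positive wage $f-kf'$. Capital depreciates at rate $\delta\in[0,1]$ and is financed by loans. Firm optimality, labor supply and market clearing give

$$\begin{gathered}f'(k)=\frac1\beta-1+\delta+\frac{\eta'(\ell)}{\beta(1+i)},\qquad \zeta C=f(k)-kf'(k),\\ C=(f(k)-\delta k)N,\qquad kN=n\ell.\end{gathered}\tag{7}$$

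### 3.4. Equilibrium

I maintain the regularity conditions that Lee's formulas and proof use implicitly:

- $\sigma_1,\sigma_2>0$, and cash is valued: $i<\nu\sigma_1\Lambda(0)$.
- $\gamma'(0)=0$, and each bracket in (6) attains the value $\kappa$.
- The first equation in (7) can be solved for $k$. The Inada conditions suffice.

**Definition 1.** An *equilibrium* consists of $r,d\ge0$, positive $m,\ell,k,C,N,n$, a rate $i_d>-1$ and a multiplier $\lambda_\chi$ satisfying (1)–(7). It has *scarce reserves* if $r=\chi d/n$ and *ample reserves* if $r>\chi d/n$.

As in Lee's equation systems, non-transaction deposits $s=n(\ell+r)-d$ are a residual whose sign is not imposed. They are positive in the equilibria exhibited in Section 4.2.

Let $\underline r$ solve $\underline r\gamma'(\underline r)-\gamma(\underline r)=\kappa$, and let $\bar\Delta=\gamma'(\underline r)$. The first result eliminates cash and the production side.

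**Proposition 1.**

*(i) Equations (6)–(7) have a positive solution $(\ell,k,C,N,n)$ if and only if $r\in[0,\underline r)$. It is unique and continuous in $r$. As $r$ rises to $\underline r$, both $C$ and $n$ increase, while $\ell$ and $C/n$ decrease to zero.*

*(ii) For each $y\ge0$, equation (1) has a unique solution $x\in(0,v^*]$. At this solution the bracket in (2) is a continuous function $L(y)$ satisfying $\nu\sigma_2\Lambda\le L\le\Lambda$.*

In particular, $L(y)=0$ exactly when $y\ge v^*$. Now define

$$\Phi(r)=\frac{\chi\,(v^*C(r)-\bar b)^+}{(1+i)\,n(r)},\qquad 0\le r<\underline r.$$

This is required reserves per bank when deposits pay $i$. Lee's six threshold equations are (6), (7) and $\Phi(\bar r)=\bar r$, and his threshold is

$$\bar\iota_r=i+\gamma'(\bar r).$$

A fixed point exists, because $\Phi$ is continuous, $\Phi(0)\ge0$, and $\Phi(r)\to0$ as $r\uparrow\underline r$. Call the threshold *well defined* if the fixed point is unique.

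**Proposition 2.** *Suppose the threshold is well defined.*

*(i) An ample-reserves equilibrium exists if and only if $\bar\iota_r<i_r<i+\bar\Delta$, and there is at most one.*

*(ii) A scarce-reserves equilibrium exists if $i_r\le\bar\iota_r$.*

*(iii) No scarce-reserves equilibrium exists for $i_r>\bar\iota_r$, provided that*

$$(1+i)\Phi(r)\le rR(r)\quad\text{for all }r\in(\bar r,\underline r),\tag{8}$$

*where $R(r)=\big[1+i-\chi\big(\gamma'(r)-\gamma'(\bar r)\big)\big]^+$.*

Part (i) is (L1), and parts (ii) and (iii) together give (L2). The quantity $R(r)$ is the gross deposit rate that a bank with reserves $r$ offers at $i_r=\bar\iota_r$, truncated at zero. Condition (8) says that, at this rate, the deposits backed by $r$ would already satiate buyers.

The proof also covers economies whose threshold is not well defined. For $i_r<i+\bar\Delta$, let $\gamma'(r_0)=(i_r-i)^+$. An ample-reserves equilibrium exists exactly when $\Phi(r_0)<r_0$, and a scarce-reserves equilibrium exists otherwise.

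Like Lee's threshold, condition (8) depends on DM preferences, bargaining and matching only through $v^*$. No weaker condition of that kind suffices.

**Proposition 3.** *Suppose the threshold is well defined and (8) fails. Then $(u,c,\theta,\sigma_3)$ can be changed, keeping $v^*$ and hence $\Phi$ and $\bar\iota_r$ fixed, so that a scarce-reserves equilibrium exists at some $i_r>\bar\iota_r$.*

Both hypotheses can be verified from primitives. Let $\omega=(f-kf')/f$ be labor's share at $k(r)$.

**Proposition 4.** *Suppose that*

$$\chi\left[\gamma'(r)+\Big(1+\frac{v^*}{\beta\omega}\Big)r\gamma''(r)\right]\le1+i\quad\text{on }(0,\underline r).\tag{9}$$

*Then, for every $\bar b\ge0$, the threshold is well defined and (8) holds, so (L1) and (L2) are true as stated. If $\Phi$ is nonincreasing, as it is when $\bar b=0$, the term $v^*/(\beta\omega)$ may be dropped.*

Without that term, (9) follows from $\gamma'+r\gamma''<1$ on $(0,\underline r)$. This inequality is Lee's Assumption 1, which he introduces only after his Proposition 2.

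## 4. Quantitative Analysis

### 4.1. Calibration

Lee's calibration has $\gamma(r)=0.0018\,r^{3/2}$ and $\kappa=0.0122$. Hence $\underline r<9$, and on $(0,\underline r)$ we have $\gamma'<0.0081$ and $r\gamma''=\gamma'/2$.

It also has $\beta=0.9709$, $\omega=2/3$, $v(q)=c(q)=q$ and $u'(1)<1$. Thus $v^*<1$ and $v^*/(\beta\omega)<2$. The left side of (9) is therefore below $0.021$. In this economy, (L1) and (L2) hold for every $\chi$, every $\bar b$ and every policy rate at which cash is valued.

### 4.2. Counterexamples

The parameters here are chosen for exact arithmetic. Both examples use

$$\beta=\nu=\sigma_1=\sigma_2=\tfrac12,\qquad \sigma_3=0,\qquad i=\delta=\zeta=\theta=1,\qquad \kappa=\tfrac54,$$

with $c(q)=q$, $f(k)=\sqrt k$ and $\eta(\ell)=\ell^2/20$. Then (7) gives

$$f'(k)=2+\frac{\ell}{10},\qquad \frac1C=8+\frac{2\ell}5,\qquad \frac Cn=\ell\Big(3+\frac\ell5\Big).$$

**Verifying Observation 1** Take $\chi=1/2$, $\bar b=0$, $\gamma(r)=20r^2$ and $u'(q)=5^{27(1-26q)}$. Then $v^*=1/26$ and $\Lambda(1/27)=4$, so $x=1/27$ solves (1). The threshold is well defined because $\Phi=C/(104n)$ is decreasing. At $i_r=7$, both rows below satisfy (1)–(7).

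| Regime | $r$ | $\ell$ | $C/n$ | $\lambda_\chi$ | $i_d$ | $d/n$ | $y$ |
|---|---|---|---|---|---|---|---|
| Ample | $3/20$ | $4$ | $76/5$ | $0$ | $1$ | $19/65$ | $1/26$ |
| Scarce | $1/5$ | $3$ | $54/5$ | $2$ | $0$ | $2/5$ | $1/27$ |

Since $\Phi(3/20)=19/130<3/20$, we have $\bar r<3/20$ and $\bar\iota_r<7$. The second row therefore contradicts (L2). It is interior and does not rely on tie-breaking.

The mechanism is the familiar income effect. At a lower deposit rate, households need more deposits to finance nearly the same purchases. The additional required reserves raise banks' marginal cost, which sustains the lower rate.

**Verifying Observation 2** Take $\chi=5/6$, $\bar b=6$, $\gamma(r)=r^2/500$ and $u(q)=2\sqrt{60q}$. Then $v^*=60$, equation (6) reads $25\ell^2+r^2=625$, and

$$\Phi=\ell\Big(3+\frac\ell5\Big)(5-\ell).$$

An ample-reserves equilibrium must have $r=250(i_r-1)$, and it exists exactly when $\Phi(r)<r$.

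| $i_r$ | $r$ | $\ell$ | $\Phi(r)$ | Ample-reserves equilibrium |
|---|---|---|---|---|
| $1.028$ | $7$ | $4.8$ | $3.8016$ | exists |
| $1.060$ | $15$ | $4$ | $15.2$ | does not exist |
| $1.096$ | $24$ | $1.4$ | $16.5312$ | exists |

Thus (L1) fails for every choice of threshold. Here $\Phi$ has fixed points at $0$, in $(7,15)$ and in $(15,24)$. Lee's Assumption 1 does not prevent this, since $\gamma'+r\gamma''\le1/5$ on $[0,\underline r]$.

## 5. Concluding Remarks

Once the equilibrium conditions are indexed by reserves per bank, the ample regime is one inequality and the scarce regime is one equation. This gives Lee's existence and uniqueness results without determinants. It also shows that excluding scarce reserves above the threshold requires an additional condition, which his calibration meets by a wide margin.

I have not re-examined Lee's other propositions. His proof of the money multiplier result uses the monotonicity of deposits that fails in the second example, so it deserves a separate check.

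## Appendix: Proofs

The main theorem needs only the first two proofs.

**Proof of Proposition 1.** (i) Each bracket in (6) increases strictly from zero. So (6) has a solution $\ell>0$ exactly when $r<\underline r$, and this solution decreases continuously to zero as $r\uparrow\underline r$.

The equations in (7) then determine $k,C,N,n$ in turn. All are positive, because $f(k)/k>f'(k)>\delta$. By concavity, $k$ and $C$ increase with $r$, and $f(k)/k$ decreases because the wage is positive. Hence

$$C/n=\ell\,\big(f(k)/k-\delta\big)$$

decreases to zero, and $n$ increases.

(ii) On $(0,v^*]$, the right side of (1) falls continuously and strictly in $x$, from above $i$ to zero. This gives a unique solution $x(y)$. When $y$ rises, (1) allows neither $x$ to rise nor $x+y$ to fall. So $x(y)$ is 1-Lipschitz and $L$ is continuous. The bounds follow from $0\le\Lambda(x+y)\le\Lambda(y)$ and $\nu(\sigma_2+\sigma_3)\le1$. ∎

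**Proof of Proposition 2.** By Proposition 1, it remains to choose $r\in[0,\underline r)$, $d$, $i_d$ and $\lambda_\chi$ satisfying (2)–(5).

By (4), every equilibrium has $i_r\le i+\gamma'(r)<i+\bar\Delta$. So assume $i_r<i+\bar\Delta$, and define $r_0\in[0,\underline r)$ by $\gamma'(r_0)=(i_r-i)^+$. Every equilibrium has $r\ge r_0$.

The continuous function $r-\Phi(r)$ is nonpositive at $0$, positive near $\underline r$, and zero only at $\bar r$. Therefore

$$i_r>\bar\iota_r\iff r_0>\bar r\iff\Phi(r_0)<r_0.\tag{10}$$

This is the only use of the uniqueness of $\bar r$.

**Part 1** (Ample reserves). Ample reserves force $r>0$ and $\lambda_\chi=0$, so (4) gives $r=r_0$ and $i_d=i$. Equation (2) then says $y\ge v^*$. Together with (3) and $d\ge0$, this gives

$$(1+i)d=(v^*C-\bar b)^+,\qquad\text{so}\qquad \chi d/n=\Phi(r_0).$$

There is thus one candidate, and it is an ample-reserves equilibrium exactly when $\Phi(r_0)<r_0$. Now (10) proves (i).

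**Part 2** (Scarce reserves: existence). Let $i_r\le\bar\iota_r$, so that $r_0\le\Phi(r_0)$. If $\chi=0$, then $r_0=0$ and the candidate of Part 1 is a scarce-reserves equilibrium.

Suppose $\chi>0$. For $r\in[r_0,\underline r)$ set

$$\lambda_\chi=i+\gamma'(r)-i_r,\qquad i_d=i-\chi\lambda_\chi,\qquad d=nr/\chi.$$

These choices satisfy (4) and (5), with scarce reserves. Let $[r_0,r_1)$ be the subinterval on which $1+i_d>0$. It is nonempty because $\lambda_\chi=(i-i_r)^+<1+i$ at $r_0$. On this subinterval, the residual of (2),

$$E(r)=i-i_d-(1+i_d)L(y),$$

is continuous, possibly with the value $-\infty$ at $r=0$.

I claim that $E>0$ near $r_1$. For $r>r_0$, put $t=(1+i_d)d/C$, so that $0<t\le y$. Since $L\le\Lambda$ and $\Lambda$ is nonincreasing,

$$(1+i_d)L(y)\le\frac Cd\,t\Lambda(t)\le\frac{\chi C}{nr}\int_0^t\Lambda(z)\,dz.$$

Both factors on the right stay bounded as $r\uparrow r_1$. If $r_1=\underline r$, the first tends to zero. Otherwise $1+i_d\to0$, so $t\to0$ and the second tends to zero. Meanwhile $i-i_d$ is positive and increasing on $(r_0,r_1)$. This proves the claim.

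There are three cases.

- If $E(r_0)<0$, the intermediate value theorem gives a zero of $E$ in $(r_0,r_1)$. There $i_d<i$, so $y<v^*$ and (3) holds.
- If $E(r_0)\ge0$ and $r_0>0$, take $r=r_0$. Then $i_d=i$, which forces $E(r_0)=0$. The deposit bound in (3) is the inequality $r_0\le\Phi(r_0)$.
- If $E(r_0)\ge0$ and $r_0=0$, take $r=d=0$, so that (3) holds and $y$ does not depend on $i_d$. Lower $\lambda_\chi$, as (4) permits, until (2) holds. This is possible because the residual is nonpositive at $\lambda_\chi=0$.

Each case yields a scarce-reserves equilibrium, proving (ii).

**Part 3** (Scarce reserves: nonexistence). Suppose a scarce-reserves equilibrium exists with $i_r>\bar\iota_r$. Then $r\ge r_0>\bar r$, and $\chi>0$ because $\chi d/n=r>0$. Condition (4) and $i_d>-1$ give $1+i_d>R(r)$. By (3),

$$rR(r)<(1+i_d)r=\frac{\chi(1+i_d)d}{n}\le(1+i)\Phi(r),$$

which contradicts (8). ∎

**Proof of Proposition 3.** Take $r>\bar r$ at which (8) fails. Then $0<\Phi(r)<r$, so $\chi>0$. Choose $i_d$ with

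$$R(r)<1+i_d<(1+i)\Phi(r)/r,$$

so that $-1<i_d<i$. Set $\lambda_\chi=(i-i_d)/\chi$, $i_r=i+\gamma'(r)-\lambda_\chi$ and $d=nr/\chi$. Then (4) and (5) hold. The left inequality above gives $i_r>\bar\iota_r$, and the right one gives $0<y<v^*$.

Only (2) remains. Take $\theta=1$, $c(q)=q$, $\sigma_3=0$, $u(0)=0$ and

$$u'(q)=(v^*/q)^{\varepsilon}e^{a(v^*-q)},\qquad 0<\varepsilon<1,\quad a>0.$$

This specification satisfies the maintained conditions, has $\Lambda(0)=\infty$, and leaves $v^*$ unchanged. By taking $\varepsilon$ small and then adjusting $a$, we can give $u'(y)$ any value above one. Choose the value for which $\nu\sigma_2(u'(y)-1)=(i-i_d)/(1+i_d)$. ∎

**Proof of Proposition 4.** If $\chi=0$, then $\Phi=0$ and both conclusions are immediate. Let $\chi>0$. It suffices to show that

$$\Theta(r)=(1+i)\big(r-\Phi(r)\big)-\chi r\gamma'(r)$$

is nondecreasing. Indeed, $r-\Phi(r)$ is then strictly increasing, so $\bar r$ is unique. For $r>\bar r$ we also get

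$$\Theta(r)\ge\Theta(\bar r)=-\chi\bar r\gamma'(\bar r)\ge-\chi r\gamma'(\bar r),$$

which implies (8).

If $\Phi$ is nonincreasing and $\chi(\gamma'+r\gamma'')\le1+i$, then $\Theta$ is a sum of nondecreasing functions. When $\bar b=0$, $\Phi$ is proportional to $C/n$ and hence decreasing.

In general, (6) gives $\ell\eta''\ell'=-r\gamma''$, and (7) gives $\zeta C'=-k\eta''\ell'/[\beta(1+i)]$. Also $n\ell=kN$ and $\zeta N=(f-kf')/(f-\delta k)\ge\omega$. Since $C$ and $n$ are increasing,

$$(1+i)\Phi'\le\frac{\chi v^*C'}{n}=\frac{\chi v^*r\gamma''}{\beta(1+i)\zeta N}\le\frac{\chi v^*r\gamma''}{\beta\omega}$$

on $(0,\underline r)$, except possibly at the single point where $v^*C=\bar b$. By (9), $\Theta'\ge0$ away from that point. Since $\Theta$ is continuous, it is nondecreasing. ∎
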